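\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\adeg}{\widetilde{\mathrm{deg}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{The leakage of symmetric secret sharing, up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta(n,k,K)$ be the largest statistical distance between the $K$-bit marginals of two symmetric distributions on $n$ bits whose $k$-bit marginals coincide. Bogdanov, Mande, Thaler, and Williamson (2019) proved that $\Delta \le O(K^{3/2})\, e^{-k^2/1156K}$ for $K \le n/64$. Williamson (2026) determined $\Delta$ up to a factor polynomial in $n$. We determine it up to an absolute constant.
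\begin{itemize}
\item For all $1 \le k < K \le n$,
\[
\Delta(n,k,K) = \Theta\left(\exp\left(-\frac12\int_K^n \ln \frac{y^2}{y^2-(k+1)^2}\,dy\right)\right).
\]
In particular $\Delta = O\bigl(e^{-(k+1)^2(n-K)/2nK}\bigr)$. For every choice of parameters with $K<n$, our upper bound is smaller than Williamson's by a factor of $\Omega(\sqrt n)$.
\item For given $n$ and $k$, one explicit pair of distributions attains this order for every $K$.
\end{itemize}
The result locates the threshold for reconstruction in symmetric secret sharing. When $K \le (1-\Omega(1))n$, constant advantage is possible if and only if $k = O(\sqrt K)$. When $k = \Omega(n)$, the advantage tends to zero as soon as the number of missing shares tends to infinity.
\end{abstract}

\section{Introduction}

Distributions $\mu$ and $\nu$ on $\{0,1\}^n$ are \emph{$(K,\delta)$-wise indistinguishable} if their marginals on any $K$ coordinates have statistical distance at most $\delta$. They are \emph{perfectly $k$-wise indistinguishable} if their marginals on any $k$ coordinates are equal. Such a pair shares a one-bit secret among $n$ parties with perfect security against any $k$ of them. Its difference is a dual polynomial, the standard certificate for lower bounds on approximate degree~\cite{BIVW}.

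In general, $k+1$ shares may reveal the secret completely. Bogdanov, Mande, Thaler, and Williamson~\cite{BMTW} discovered that security degrades gradually when $\mu$ and $\nu$ are \emph{symmetric}, that is, invariant under permutations of the coordinates. Write $\Delta(n,k,K)$ for the largest distance between the $K$-bit marginals of a symmetric, perfectly $k$-wise indistinguishable pair. Their main theorem states that
\begin{equation}\label{eq:bmtw}
\Delta(n,k,K) \le O(K^{3/2})\cdot e^{-k^2/1156K} \qquad\text{for } k<K\le n/64 .
\end{equation}
Williamson~\cite{Wil26} recently removed the restriction on $K$ and found the correct exponent. His upper and lower bounds differ by a factor polynomial in $n$.

\medskip\noindent\textbf{Why the polynomial factor matters.}
A secret sharing scheme is useful when the secret can be recovered with noticeable advantage. This is exactly the range in which a bound of the form $\mathrm{poly}(n)\cdot e^{-\cE}$ says nothing. For example, the earlier bounds leave open that a scheme secure against $n/2$ parties can be decoded almost perfectly after $\log\log n$ shares are lost. For $K \le n/64$, they leave open that $K$ parties can decode a scheme secure against $\sqrt{K\log\log K}$ parties.

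\medskip\noindent\textbf{Summary of results.}
We prove upper and lower bounds on $\Delta(n,k,K)$ that match up to an absolute constant, with no restriction on the parameters. They rule out both possibilities above.

\subsection{Optimal Indistinguishability for Symmetric Distributions}

Throughout the paper $m = k+1$, and
\begin{equation}\label{eq:E}
\cE = \frac12\int_K^n \ln\frac{y^2}{y^2-m^2}\,dy = K\cdot I(m/K) - n\cdot I(m/n),
\end{equation}
where $I(\tau) = \frac{1+\tau}{2}\ln(1+\tau)+\frac{1-\tau}{2}\ln(1-\tau)$.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. For all $1\le k<K\le n$, every symmetric, perfectly $k$-wise indistinguishable pair of distributions on $\{0,1\}^n$ is $(K, Ce^{-\cE})$-wise indistinguishable.
\end{theorem}

The matching construction is given by the following function of $X\in\{0,1\}^n$, where $|X|$ is the Hamming weight:
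\begin{equation}\label{eq:dual}
\psi(X) = \int_0^\pi \sin^{2|X|}(\theta/2)\,\cos^{2(n-|X|)}(\theta/2)\,\cos(m\theta)\,d\theta .
\end{equation}

\begin{theorem}\label{thm:lower}
Let $1\le k<n$, and let $\mu,\nu$ be the positive and negative parts of $\psi$, scaled to be probability distributions. They are symmetric and perfectly $k$-wise indistinguishable. For every $k<K\le n$, their $K$-bit marginals have statistical distance at least $e^{-\cE}/C$, where $C$ is an absolute constant.
\end{theorem}

\noindent\textbf{Discussion.}
Together the theorems give $\Delta(n,k,K)=\Theta(e^{-\cE})$. Expanding the logarithm in \eqref{eq:E},
\begin{equation}\label{eq:series}
\cE = \sum_{i\ge1}\frac{m^{2i}\,(K^{1-2i}-n^{1-2i})}{2i(2i-1)} \;\ge\; \frac{m^2(n-K)}{2nK}.
\end{equation}
Thus the right side of \eqref{eq:bmtw} can be replaced by $O(e^{-0.49k^2/K})$. Some other special cases follow.
\begin{itemize}
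\item If $k=O(K^{3/4})$, then $\Delta=\Theta\bigl(e^{-m^2(n-K)/2nK}\bigr)$.
\item If $K\le(1-\Omega(1))n$, then $\Delta=\Omega(1)$ if and only if $k=O(\sqrt K)$.
\item If $m=\tau n$ for a constant $0<\tau<1$, and $r=O(\sqrt n)$ shares are missing, then $\Delta=\Theta\bigl((1-\tau^2)^{r/2}\bigr)$.
\item If $K=k+1$, then $\Delta=\Theta\bigl(2^{-K}e^{nI(K/n)}\bigr)$.
\end{itemize}

\paragraph*{Ramp schemes and weight-degree tradeoffs.}
The two applications of \eqref{eq:bmtw} to symmetric functions in~\cite{BMTW} improve accordingly. Let $\adeg_\gamma(f)$ be the least degree of a polynomial that approximates $f$ pointwise to within $\gamma$.

\begin{corollary}\label{cor:share}
Let $f\colon\{0,1\}^n\to\{0,1\}$ be symmetric and nonconstant, let $0<\gamma<1/2$, and let $d=\adeg_\gamma(f)$. There are distributions $\mu,\nu$ with $\E_\mu[f]-\E_\nu[f]\ge2\gamma$ that are $\bigl(K,O(e^{-d^2(n-K)/2nK})\bigr)$-wise indistinguishable for all $1\le K\le n$ at once.
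\end{corollary}

\begin{corollary}\label{cor:weight}
In the same setting, let $0\le\varepsilon<\gamma$. If a polynomial of degree at most $K$ approximates $f$ to within $\varepsilon$, then its coefficients in the parity basis have $\ell_1$-norm $\Omega\bigl((\gamma-\varepsilon)\,e^{d^2(n-K)/2nK}\bigr)$.
\end{corollary}

\subsection{Related Works}

\noindent\textbf{Prior work.}
Huang and Viola~\cite{HV} proved weight-degree tradeoffs and indistinguishability results for symmetric functions. Williamson~\cite{Wil22} determined $\Delta(n,k,k+1)$ up to polynomial factors.

The closest work is Williamson's paper~\cite{Wil26}. It diagonalizes the sampling operator using Hahn polynomials for the uniform weight and truncates the expansion. The resulting upper bound is $\sqrt{n+1}$ times a singular value.\footnote{That singular value is within a constant factor of our $\lambda_m$, and $\lambda_m=\Omega(e^{-\cE})$ by Fact~\ref{fact:lambda}(a). Hence the bound of~\cite{Wil26} is always $\Omega(\sqrt n\, e^{-\cE})$.} His lower bound uses a single Hahn polynomial as the dual witness. We take both the diagonalization and this choice of witness from~\cite{Wil26}, with a different weight. Our contribution is the estimate in $\ell_1$ that loses only a constant. Williamson also treats pairs that are only approximately $k$-wise indistinguishable, which we do not.

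\medskip\noindent\textbf{Other related work.}
Hahn polynomials are classical tools for beta-binomial sampling; see~\cite{DKS}. The appearance of Krawtchouk polynomials in the Chebyshev expansion of binomial probabilities is noted in~\cite{BMTW}, and related expansions are used in~\cite{VKVK}. Lemma~\ref{lem:env} is an envelope bound of a familiar kind (compare Krasikov~\cite{Kra}). We prove it in the uniform form that we need, starting from a Tur\'an-determinant identity that goes back to Dombrowski and Nevai~\cite{DN}. Fact~\ref{fact:carlson} is a weighted form of Carlson's inequality~\cite{Car}, a standard tool for bounding multipliers in $L^1$.

\subsection{Techniques and Organization}

Let $H(x,w)$ be the probability that a random $n$-bit string of weight $x$ has $w$ ones among its first $K$ bits. Adding a degree-$k$ polynomial in $x$ to a column of $H$ does not change how $H$ acts on $\mu-\nu$. We choose these polynomials so that every \emph{row} of the modified matrix has $\ell_1$-norm $O(e^{-\cE})$. This bounds all statistical tests together.

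Section~\ref{s:basis} expands $H$ in Hahn polynomials for the arcsine weight. In Section~\ref{s:upper} we remove the low degrees with a smooth cutoff. An exact commutation relation shows that each remaining row is concentrated on a short interval, so Cauchy--Schwarz loses only a constant. The difficulty is that orthogonal polynomials peak at the two ends of their oscillatory region. The same peak obstructs $L^1$ summability of Hermite expansions~\cite{AW}. We cancel it by subtracting polynomials of degrees $k$ and $k-1$ from the high-degree terms.

Section~\ref{s:env} proves the pointwise bounds on which this argument rests. Section~\ref{s:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{s:cor} proves the corollaries. Routine verifications are in Appendix~\ref{s:app}.

\section{Sampling in the Krawtchouk Basis}\label{s:basis}

\noindent\textbf{Notation and definitions.}
The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants, and $a_+=\max(a,0)$. Products of sequences are entrywise. Both theorems are trivial for $K=n$, so we assume $r=n-K\ge1$. Thus $2\le m\le K<n$.

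Fix $j\ge1$. We write $j$ as a superscript when it must be specified. Put $c_\ell=\sqrt{(j+\ell)(j-\ell+1)}$, so that $c_{-j}=c_{j+1}=0$ and $c_0=c_1\ge c_2\ge\cdots$. On sequences indexed by $\{-j,\dots,j\}$, define
\[
(Zf)_\ell=\ell f_\ell,\qquad
(Jf)_\ell=\frac{c_{\ell+1}f_{\ell+1}+c_\ell f_{\ell-1}}2,\qquad
(Vf)_\ell=\frac{c_{\ell+1}f_{\ell+1}-c_\ell f_{\ell-1}}2 .
\]
Let $p_\ell(a,b)=\binom{2j}{j+\ell}^{1/2}a^{j+\ell}b^{j-\ell}$. The \emph{Krawtchouk matrix} $U$ is defined by
\begin{equation}\label{eq:U}
p_z\Bigl(\frac{a+b}{\sqrt2},\frac{a-b}{\sqrt2}\Bigr)=\sum_{\ell=-j}^jU(\ell,z)\,p_\ell(a,b),\qquad -j\le z\le j .
\end{equation}

\begin{fact}\label{fact:U}
$U$ is symmetric and orthogonal, $JU=UZ$, and $U(\ell,-z)=(-1)^{j-\ell}U(\ell,z)$. The matrix $W=VU$ is also symmetric.
\end{fact}

For a Hamming weight $x\in\{0,\dots,j\}$, put $z=j-2x$ and
\[
u_\ell(x)=(-1)^xU(\ell,z),\qquad
\pi_j(x)=4^{-j}\binom{2x}{x}\binom{2j-2x}{j-x}\asymp(j^2-z^2+j)^{-1/2}.
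\]
Let $\sigma_\ell=\bigl(\binom{2j}{j+\ell}/\binom{2j}{j}\bigr)^{1/2}$. For $|\ell|\le K$, let
\[
\lambda_\ell=\sigma^K_\ell/\sigma^n_\ell=\prod_{j=K+1}^n\bigl(1-\ell^2/j^2\bigr)^{1/2}.
\]

\begin{fact}\label{fact:hahn}
\begin{enumerate}
\item[(a)] $u_{-\ell}=u_\ell$ and $u_\ell(j-x)=(-1)^\ell u_\ell(x)$. For $1\le\ell,\ell'\le j$, the sum $\sum_xu_\ell(x)u_{\ell'}(x)$ is $1/2$ if $\ell=\ell'$ and $0$ otherwise.
\item[(b)] $\binom jx\sin^{2x}(\theta/2)\cos^{2j-2x}(\theta/2)=\sqrt{\pi_j(x)}\sum_{|\ell|\le j}\sigma_\ell u_\ell(x)e^{-i\ell\theta}$.
\item[(c)] $u_\ell(x)/\sqrt{\pi_j(x)}$ is a polynomial in $x$ of degree $|\ell|$.
\item[(d)] $H(x,w)=\sqrt{\pi_K(w)/\pi_n(x)}\,\sum_{|\ell|\le K}\lambda_\ell\,u^n_\ell(x)\,u^K_\ell(w)$.
\end{enumerate}
\end{fact}

The rate at which $\lambda_\ell$ decays near $\ell=m$ governs the whole proof. Define
\[
\eta=\sum_{j=K+1}^n\frac{m}{j^2-m^2},\qquad A=\sqrt{n^2-m^2}\ge\sqrt n .
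\]

\begin{fact}\label{fact:lambda}
\begin{enumerate}
\item[(a)] $e^{-\cE}\asymp\lambda_m\bigl(\frac{c^K_m/K}{c^n_m/n}\bigr)^{1/2}\lesssim\lambda_m$. If $\eta\le1$, then $e^{-\cE}\asymp\lambda_m$.
\item[(b)] For $0\le\ell\le K$ we have $\lambda_\ell\le\lambda_me^{-\eta(\ell-m)}$. If $r\ge2$, then also $\lambda_\ell\frac{A^2}{n^2-\ell^2}\le\lambda_me^{1-\eta(\ell-m)}$.
\item[(c)] For any $f$ indexed by $\{-n,\dots,n\}$, the identity $J^K(\lambda f)=\lambda\,(\kappa J^nf-\kappa'V^nf)$ holds on $\{-K,\dots,K\}$, where
\[
\kappa_\ell=1-\frac{rn}{n^2-\ell^2}\in[0,K/n],\qquad \kappa'_\ell=\frac{r\ell}{n^2-\ell^2}.
\]
\end{enumerate}
\end{fact}

The next fact converts $\ell_2$ bounds into $\ell_1$ bounds.

\begin{fact}\label{fact:carlson}
For $|y|\le j$, $h\gtrsim1$, and any sequence $g$,
\[
\sum_{w=0}^j\sqrt{\pi_j(w)}\,\Bigl|\sum_\ell g_\ell u_\ell(w)\Bigr|\lesssim\frac{h^{1/2}}{(j^2-y^2+jh)^{1/4}}\Bigl(\|g\|_2+\frac{\|(J-y)g\|_2}{h}\Bigr).
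\]
\end{fact}

Taking $g$ to be a unit vector, $y=0$, and $h=c_\ell$ gives
\begin{equation}\label{eq:single}
\sum_w\sqrt{\pi_j(w)}\,|u_\ell(w)|\lesssim(c_\ell/j)^{1/2}\qquad(0\le\ell\le j).
\end{equation}

Finally, we need pointwise bounds that remain valid near the boundary of the oscillatory region $\beta>0$. They are proved in Section~\ref{s:env}.

\begin{lemma}\label{lem:env}
Let $0\le\ell\le j$ and $|z|\le j$. Put $\beta=j(j+1)-\ell^2-z^2$ and $F=(\ell c_\ell)^{1/3}+c_\ell^{1/2}$. Then
\[
W(\ell,z)^2+|\beta|\,U(\ell,z)^2+\sum_{i=\ell}^ji\,U(i,z)^2\;\lesssim\;\sqrt{\beta_+}+F\;\lesssim\;c_\ell .
\]
\end{lemma}

\section{The Upper Bound}\label{s:upper}

In this section $c,J,V,u$ without superscripts refer to $j=n$. For a sequence $g$ and $x\in\{0,\dots,n\}$, define the seminorm
\[
\cost_x(g)=\sum_{w=0}^K\sqrt{\frac{\pi_K(w)}{\pi_n(x)}}\;\Bigl|\sum_{\ell=1}^K\lambda_\ell\,g_\ell\,u^K_\ell(w)\Bigr| .
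\]
Call functions $g_1(x),\dots,g_K(x)$ \emph{admissible} if the span of $u_0,\dots,u_{m-1}$ contains $g_\ell$ for every $\ell<m$, and contains $g_\ell-u_\ell$ for every $\ell\ge m$. Set $\eta_0=1/256$ and $G=rm^2/(Kn)$.

\begin{lemma}\label{lem:main}
Suppose either that $\eta\ge\eta_0$, or that $r\ge2$ and $G\ge1/8$. Then there are admissible functions with $\cost_x(g(x))\lesssim e^{-\cE}$ for all $x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\phi(x)=\Pr_\mu[|X|=x]-\Pr_\nu[|X|=x]$. Then $\|\phi\|_1\le2$, and $\phi$ is orthogonal to all polynomials of degree less than $m$. By symmetry, the distance between the $K$-bit marginals is $\frac12\|\phi H\|_1$. We show that $\|\phi H\|_1\lesssim e^{-\cE}\|\phi\|_1$.

\emph{Case 1: Lemma~\ref{lem:main} applies.} By Fact~\ref{fact:hahn}(c), $\phi/\sqrt{\pi_n}$ is orthogonal to $u_0,\dots,u_{m-1}$. So Fact~\ref{fact:hahn}(a,d) gives
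\[
(\phi H)(w)=2\sum_x\phi(x)\sqrt{\frac{\pi_K(w)}{\pi_n(x)}}\sum_{\ell=1}^K\lambda_\ell\,g_\ell(x)\,u^K_\ell(w).
\]
Hence $\|\phi H\|_1\le2\|\phi\|_1\max_x\cost_x(g(x))$.

\emph{Case 2: $G<1/8$.} Here $m\le K/2$, since otherwise $G>rK/(4n)\ge1/8$. Then \eqref{eq:E} gives $\cE\le\frac23G$, and the trivial bound $\|\phi H\|_1\le\|\phi\|_1$ suffices.

\emph{Case 3: $r=1$ and $\eta<\eta_0$.} Here $m\le n-2$, so $e^{-\cE}\ge(1-m^2/(n-1)^2)^{1/2}\gtrsim A/n$. We may assume $n\ge100$. We interpolate between $r=0$ and $r=2$, as in Landau's inequality for derivatives.

Write $\phi(x)=(-1)^x\binom nxQ(x)$ and $\nabla Q(x)=Q(x+1)-Q(x)$. After $i$ bits are deleted, the image of $\phi$ has $\ell_1$-norm $N_i=\sum_x\binom{n-i}{x}|\nabla^iQ(x)|$. Cases 1 and 2 cover $r=2$, so $N_2\lesssim(A/n)^2N_0$. For $L=\lfloor n/A\rfloor\le\sqrt n$ and $x\le(n-1)/2$,
\[
|\nabla Q(x)|\le\frac{|Q(x)|+|Q(x+L)|}{L}+\sum_{i=0}^{L-2}|\nabla^2Q(x+i)| .
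\]
Moreover, $\binom{n-1}{x}\lesssim\binom{n-2}{x+i}\le\binom n{x+i}$ for $0\le i\le L$, because $x+i$ is at most $\sqrt n+1$ past the middle. Sum over these $x$, and treat the other half by reflection. This gives $N_1\lesssim N_0/L+LN_2\lesssim(A/n)N_0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

Fix $x$ and write $z=n-2x$, $u_\ell=u_\ell(x)$, and $v=Vu$. Then $Ju=zu$ and $|v_\ell|=|W(\ell,z)|$.

\paragraph*{The case $\eta\ge\eta_0$.}
Here $\lambda_\ell$ decays geometrically, and we can bound the terms one at a time. Set $g_\ell=0$ for $\ell<m$, and define
\[
c_\ell g_\ell=c_{\ell-1}g_{\ell-2}+2v_{\ell-1}\qquad(m\le\ell\le K).
\]
The sequence $u$ satisfies the same recurrence. So for $\ell\ge m$, the difference $u_\ell-g_\ell$ is a multiple of $u_{m-1}$ or $u_{m-2}$, with a coefficient independent of $x$. Thus $g$ is admissible.

Lemma~\ref{lem:env} gives $|v_{\ell-1}|\lesssim c_{\ell-1}^{1/2}\lesssim c_m^{1/2}$. Since $c_{\ell-1}\le c_{\ell-2}$, induction yields $c_\ell|g_\ell|\lesssim(\ell-m+1)c_m^{1/2}$. Also $c_m^2/c_\ell^2\le\ell-m+1$, so $|g_\ell|\lesssim(\ell-m+1)^{3/2}c_m^{-1/2}$. Using \eqref{eq:single}, $\pi_n(x)\gtrsim1/n$, and Fact~\ref{fact:lambda}(a,b),
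\[
\cost_x(g)\lesssim\lambda_m\Bigl(\frac{c^K_m}{K}\cdot\frac{n}{c^n_m}\Bigr)^{1/2}\sum_{i\ge0}(i+1)^{3/2}e^{-\eta_0i}\lesssim e^{-\cE}.
\]

\paragraph*{Outline of the main case.}
For the rest of Section~\ref{s:upper}, assume $\eta<\eta_0$, $r\ge2$, and $G\ge1/8$. By Fact~\ref{fact:lambda}(a), our goal is a cost of $O(\lambda_m)$. About $1/\eta$ degrees now contribute, and we must use the cancellation among them. We state three claims, deduce the lemma, and then prove the claims. Let
\[
B_0=A^2\eta^2+m/\eta .
\]

\begin{claim}\label{claim:param}
(a) $\kappa'_m\le4\eta K/n$ and $\eta m\ge n^2/(32A^2)$.\quad
(b) $n+(mA)^{2/3}\lesssim B_0\lesssim A^2$.\quad
(c) $\frac Kn\eta\sqrt{B_0}\gtrsim1$.
\end{claim}

Let $s=\lfloor1/(64\eta)\rfloor$. Then $s\asymp1/\eta$, and $4\le s\le m/2$ by part (a). Fix a smooth function $\Theta\colon\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Define the cutoff $\chi_\ell=\Theta((\ell-m+s)/s)$, and put
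\[
P_\ell=1+\eta|\ell-m|,\qquad \|f\|_\eta^2=\sum_{\ell=m-s}^Ke^{-\eta|\ell-m|}f_\ell^2 .
\]
Any fixed power of $P$ has norm $O(\eta^{-1/2})$. Since $1/\eta\lesssim m$, we also have
\begin{equation}\label{eq:P}
\ell\lesssim P_\ell\,m,\qquad |\ell^2-m^2|\lesssim P_\ell^2\,m/\eta\qquad(\ell\ge m-s).
\end{equation}

The main estimate says that approximate eigenvectors of $J$ have small cost.

\begin{claim}\label{claim:packet}
Let $|\zeta|\le n$ and $\rho\ge\sqrt{B_0/2}$. Suppose that $f$ and $N$ satisfy
\[
\|f\|_\eta\lesssim N,\qquad \|\zeta f\|_\eta\lesssim AN,\qquad \|Vf\|_\eta\lesssim\rho N,\qquad \|(J-\zeta)f\|_\eta\lesssim\eta\rho N .
\]
Then
\[
\cost_x(\chi f)\lesssim\lambda_mN\sqrt{\eta\rho}\,\Bigl(\frac{n^2-z^2+n}{n^2-\zeta^2+n\eta\rho}\Bigr)^{1/4}.
\]
If $\zeta=z$, the last factor is $O(1)$.
\end{claim}

We apply it to three kinds of sequence. Define
\[
\beta_\ell=n(n+1)-\ell^2-z^2,\qquad \beta=\beta_m,\qquad B=\beta_++B_0,\qquad u^\pm=\frac{u_{m-1}\pm u_{m-2}}2 .
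\]
Let $\one$ be the all-ones sequence and $\tilde\one_\ell=(-1)^{\ell-m+1}$. Say that the cutoff is \emph{narrow} if $m/\eta<A^2\eta^2$. This condition does not depend on $x$.

\begin{claim}\label{claim:three}
Assume $z\ge0$.
\begin{enumerate}
\item[(a)] If $|\beta|+m/\eta\ge A^2\eta^2$, then $\cost_x(\chi u)\lesssim\lambda_m$.
\item[(b)] If the cutoff is narrow, then $\cost_x(\chi\one)$ and $\cost_x(\chi\tilde\one)$ are $O(\lambda_mB^{1/4})$.
\item[(c)] If the cutoff is narrow and $|\beta|\ge A^2\eta^2$, then $|u^\pm|\lesssim B^{-1/4}$.
\item[(d)] If the cutoff is narrow and $|\beta|<A^2\eta^2$, then $|u^-|\lesssim B^{-1/4}$ and $\cost_x(\chi(u-u^+\one))\lesssim\lambda_m$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:main} in the main case]
Take
\[
g=\begin{cases}\chi\,(u-u^+\one-u^-\tilde\one)&\text{if the cutoff is narrow,}\\ \chi u&\text{otherwise.}\end{cases}
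\]
Both choices are admissible. In the first, the term subtracted from $u_\ell$ is whichever of $u_{m-1},u_{m-2}$ has index of the same parity as $\ell$. So in both cases $g_\ell(n-x)=(-1)^\ell g_\ell(x)$. By Fact~\ref{fact:hahn}(a), the weights $x$ and $n-x$ have the same cost, and we may assume $z\ge0$.

If the cutoff is not narrow, apply Claim~\ref{claim:three}(a). If it is narrow and $|\beta|\ge A^2\eta^2$, combine (a), (b), and (c). Otherwise combine (b) and (d). In each case $\cost_x(g)\lesssim\lambda_m$.
\end{proof}

\subsection{Proof of Claim~\ref{claim:param}}

For $j\le n$ we have $j^2-m^2\ge j^2A^2/n^2$. Also $\sum_{j=K+1}^nj^{-2}\ge\frac r{(K+1)(n+1)}\ge\frac r{4Kn}$. Therefore
\[
\eta\ge\frac{rmn}{4KA^2}=\frac{n\kappa'_m}{4K},\qquad \eta m\ge\frac{Gn^2}{4A^2},
\]
which proves (a). It follows that $m/\eta\le32m^2A^2/n^2$, so $B_0\lesssim A^2$. Next, $B_0^3\ge(A^2\eta^2)(m/\eta)^2=(mA)^2$. It remains to prove (c) and $B_0\gtrsim n$.

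Suppose $K<n/2$. Then $A\asymp n$ and $\eta\ge m/(8K)$, so $K\eta^2\ge G/64$. Hence $\frac KnA\eta^2\gtrsim1$ and $A^2\eta^2\gtrsim n$.

Suppose $K\ge n/2$. Then (c) follows from $\eta\sqrt{B_0}\ge\sqrt{\eta m}\gtrsim1$. If $m\ge n/2$, then $B_0\ge m/\eta\gtrsim n$. Otherwise $A\asymp n$ and $m^2\ge GK\gtrsim n$, so $B_0\ge(mA)^{2/3}\gtrsim n$. \qed

\subsection{Proof of Claim~\ref{claim:packet}}

Put $\bar\chi_\ell=(\chi_{\ell+1}+\chi_{\ell-1})/2$ and $\chi'_\ell=(\chi_{\ell+1}-\chi_{\ell-1})/2$. By smoothness, $|\chi'|\lesssim\eta$ and $|\bar\chi-\chi|\lesssim\eta^2$. The definitions of $J$ and $V$ give
\[
(J-\zeta)(\chi f)=\bar\chi(J-\zeta)f+(\bar\chi-\chi)\zeta f+\chi'Vf,\qquad V(\chi f)=\bar\chi Vf+\chi'Jf .
\]
Since $\rho\gtrsim A\eta$, the hypotheses imply
\begin{equation}\label{eq:cut}
\|(J-\zeta)(\chi f)\|_\eta\lesssim\eta\rho N,\qquad \|V(\chi f)\|_\eta\lesssim\rho N .
\end{equation}

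Let $y=\kappa_m\zeta$ and $h=\frac Kn\eta\rho$. Then $|y|\le\frac Kn|\zeta|$, and $h\gtrsim1$ by Claim~\ref{claim:param}(c). By Fact~\ref{fact:lambda}(c),
\begin{equation}\label{eq:comm}
(J^K-y)(\lambda\chi f)=\lambda\kappa\,(J-\zeta)(\chi f)+\lambda(\kappa-\kappa_m)\,\zeta\chi f-\lambda\kappa'\,V(\chi f).
\end{equation}
This sequence is supported on $m-s\le\ell\le K$. To bound its coefficients, write
\[
\kappa'_\ell=\kappa'_m\cdot\frac\ell m\cdot\frac{A^2}{n^2-\ell^2},\qquad
|\kappa_\ell-\kappa_m|=\kappa'_m\cdot\frac n{A^2}\cdot\frac{|\ell^2-m^2|}m\cdot\frac{A^2}{n^2-\ell^2}.
\]
Let $\gamma_\ell=\lambda_me^{-\eta|\ell-m|/2}$. Combine Fact~\ref{fact:lambda}(b), Claim~\ref{claim:param}(a), and \eqref{eq:P}. The powers of $P_\ell$ are absorbed by half of the exponential decay, and $\eta s\le1$. So for $m-s\le\ell\le K$,
\[
\lambda_\ell\lesssim\gamma_\ell,\qquad
\lambda_\ell\kappa_\ell\lesssim\frac Kn\gamma_\ell,\qquad
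\lambda_\ell|\kappa_\ell-\kappa_m|\lesssim\frac Kn\cdot\frac n{A^2}\,\gamma_\ell,\qquad
\lambda_\ell\kappa'_\ell\lesssim\frac Kn\,\eta\,\gamma_\ell .
\]
Claim~\ref{claim:param}(a) also gives
\begin{equation}\label{eq:etarho}
\eta\rho\gtrsim\sqrt{\eta m}\gtrsim n/A\ge1 .
\end{equation}
By \eqref{eq:cut} and \eqref{eq:etarho}, each of the three terms in \eqref{eq:comm} has $\ell_2$-norm $O(\lambda_mhN)$. In addition, $\|\lambda\chi f\|_2\lesssim\lambda_mN$.

Now apply Fact~\ref{fact:carlson} with $j=K$. Because
\[
K^2-y^2+Kh\ge(K/n)^2(n^2-\zeta^2+n\eta\rho)\qquad\text{and}\qquad\pi_n(x)^{-1/2}\asymp(n^2-z^2+n)^{1/4},
\]
we obtain the stated bound. The assertion about $\zeta=z$ follows from \eqref{eq:etarho}. \qed

\subsection{Proof of Claim~\ref{claim:three}}

We first specialize Lemma~\ref{lem:env}. For $m-s\le\ell\le K$, Claim~\ref{claim:param}(b) and \eqref{eq:P} give
\[
c_\ell\lesssim A,\qquad (\beta_\ell)_+\le\beta_++2ms\lesssim B\lesssim A^2,\qquad (\ell c_\ell)^{2/3}+c_\ell\lesssim P_\ell B_0 .
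\]
Therefore
\begin{equation}\label{eq:win}
v_\ell^2+(|\beta_\ell|+\ell)\,u_\ell^2\lesssim P_\ell\sqrt B,\qquad\qquad \sum_{i=m-s}^nu_i^2\lesssim\frac{\sqrt B}{m}.
\end{equation}

\paragraph*{Part (a).}
By \eqref{eq:P}, $|\beta|+m/\eta\lesssim|\beta_\ell|+P_\ell^2m/\eta$. The two bounds in \eqref{eq:win} then give
\[
(|\beta|+m/\eta)\,\|u\|_\eta^2\lesssim\sqrt B/\eta .
\]
The hypothesis implies $B\le2(|\beta|+m/\eta)$. So $\|u\|_\eta\lesssim N$, where $\rho=\sqrt B$ and $N=(\eta\rho)^{-1/2}$. Next, $\|v\|_\eta^2\lesssim\sqrt B/\eta=\rho^2N^2$. Since $z^2\le c_\ell^2+|\beta_\ell|$, we have $\|zu\|_\eta^2\lesssim(A^2+\rho^2)N^2\lesssim A^2N^2$. Finally, $(J-z)u=0$. Claim~\ref{claim:packet} with $\zeta=z$ gives $\cost_x(\chi u)\lesssim\lambda_m$.

\paragraph*{Part (b).}
For a narrow cutoff, $n+m/\eta\lesssim B_0\le2A^2\eta^2$. So both $|c_\ell-A|$ and $|c_{\ell+1}-A|$ are at most
\[
(|\ell^2-m^2|+2n)/A\lesssim P_\ell^2A\eta^2 .
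\]
Thus Claim~\ref{claim:packet} applies to $(f,\zeta)=(\one,A)$ and $(\tilde\one,-A)$, with $\rho=A\eta$ and $N=\eta^{-1/2}$. We have $n^2-z^2+n=m^2+\beta\le m^2+B$ and $n^2-A^2+n\eta\rho\ge m^2+A^2\eta^2$. Since $B\ge A^2\eta^2$, each cost is at most a constant times
\[
\lambda_m\sqrt{A\eta}\,\Bigl(\frac{m^2+B}{m^2+A^2\eta^2}\Bigr)^{1/4}\le\lambda_mB^{1/4}.
\]

\paragraph*{Part (c).}
Here $B\le3|\beta|$ and $m\le\eta|\beta|$. For $\ell\in\{m-1,m-2\}$ it follows that $|\beta_\ell|\ge|\beta|-4m\gtrsim B$. By \eqref{eq:win}, $u_\ell^2\lesssim B^{-1/2}$.

\paragraph*{Part (d).}
Here $B\asymp A^2\eta^2$, and $z\asymp A$ because $z^2=A^2+n-\beta$. Put $a=(A\eta)^{-1/2}\asymp B^{-1/4}$ and
\[
\xi_\ell=\max(|c_\ell-z|,|c_{\ell+1}-z|).
\]
Since $c_\ell^2-z^2=\beta_\ell+\ell$ and $c_{\ell+1}^2-z^2=\beta_\ell-\ell$, we have $\xi_\ell\lesssim(|\beta_\ell|+\ell)/A$. By \eqref{eq:P}, $|\beta_\ell|+\ell\lesssim P_\ell^2A^2\eta^2$. Together with \eqref{eq:win}, this gives
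\[
\xi_\ell\lesssim P_\ell^2A\eta^2,\qquad \xi_\ell|u_\ell|\lesssim P_\ell^2A\eta^2a,\qquad |v_\ell|\lesssim P_\ell A\eta\,a .
\]
The recurrence $Ju=zu$ can be written as $z(u_\ell-u_{\ell-1})=v_\ell+(c_\ell-z)u_{\ell-1}$. Hence
\[
|u_\ell-u_{\ell-1}|\lesssim P_\ell^2\,\eta\,a\qquad(m-s<\ell\le K).
\]
So $|u^-|\lesssim a$, and the sequence $f=u-u^+\one$ satisfies $|f_\ell|\lesssim P_\ell^3a$.

We have $(J-z)f=-u^+(J-z)\one$ and $Vf=v-u^+V\one$. The $\ell$-th entries of $(J-z)\one$ and $V\one$ are at most $\xi_\ell$ in absolute value, and
\[
|u^+|\,\xi_\ell\le(|u_\ell|+|f_\ell|)\,\xi_\ell\lesssim P_\ell^5A\eta^2a .
\]
Therefore Claim~\ref{claim:packet} applies with $\zeta=z$, $\rho=A\eta$, and $N=a\eta^{-1/2}$. Since $N\sqrt{\eta\rho}=1$, the cost is $O(\lambda_m)$. \qed

\section{Proof of Lemma~\ref{lem:env}}\label{s:env}

\noindent\emph{Proof outline.}
We attach a decreasing energy to each column of $U$. Summation by parts shows that in the oscillatory region the energy is $O(\sqrt\beta)$. Monotonicity then carries the bound across the boundary of that region.

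\medskip\noindent\textbf{Step 1: the energy.}
Define $e(i,p)=(j(j+1)-i^2-p^2)\,U(i,p)^2+W(i,p)^2$. This is symmetric in $i$ and $p$ by Fact~\ref{fact:U}. Fix a column $p$, and write $y_i=U(i,p)$, $W_i=W(i,p)$, and $e_i=e(i,p)$. From $JU=UZ$,
\begin{equation}\label{eq:W}
W_i=py_i-c_iy_{i-1}=c_{i+1}y_{i+1}-py_i .
\end{equation}
Let $D_i=c_i^2(y_i^2+y_{i-1}^2)-2pc_iy_iy_{i-1}$. Squaring \eqref{eq:W} gives
\begin{equation}\label{eq:D}
D_i=(c_i^2-p^2)y_i^2+W_i^2=e_i+iy_i^2,\qquad D_{i+1}=(c_{i+1}^2-p^2)y_i^2+W_i^2=e_i-iy_i^2 .
\end{equation}
As $D_{j+1}=0$, we get $D_i=\sum_{i'\ge i}2i'y_{i'}^2$. So for $i\ge0$ the sequence $D_i$ is nonincreasing, and
\[
iy_i^2\le e_i\le D_i\le2e_i .
\]

Taking $p=z$ shows that the sum in the lemma is at most $e(\ell,z)$. Also $|\beta|U(\ell,z)^2\le e(\ell,z)+W(\ell,z)^2$. It therefore suffices to bound $e(\ell,z)$ and $W(\ell,z)^2$. Both are even in $z$ and symmetric in their two arguments. So from now on we take $p=\ell$, and we show that
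\begin{equation}\label{eq:goal}
D_i+W_i^2\lesssim\sqrt{(\beta_i)_+}+F\qquad(0\le i\le j),
\end{equation}
where in this section $\beta_i=j(j+1)-i^2-\ell^2$.

Put $c=c_\ell$ and $b_i=c_i^2-\ell^2$. Then
\[
b_i=\beta_i+i=b_0-i(i-1),\qquad b_{i+1}=\beta_i-i,\qquad c^2/2\le b_0\le c^2 .
\]
In particular, $b_i\ge0$ implies $i\le2c\le2F^2$. The last inequality of the lemma follows from $\beta\le c^2$ and $\ell\le c^2$. By Cauchy--Schwarz and $ZU=UJ$,
\begin{equation}\label{eq:D0}
D_0\le2\Bigl(\sum_ii^2y_i^2\Bigr)^{1/2}=(c_\ell^2+c_{\ell+1}^2)^{1/2}\lesssim c .
\end{equation}

\medskip\noindent\textbf{Step 2: the oscillatory region.}
Let $\Lambda$ be a large absolute constant. Suppose that $b_0\ge\Lambda F^2$, and let $t\le j$ be the last index with $b_t\ge\Lambda F^2$. We claim that $\Phi_i=D_i/\sqrt{b_i}$ is $O(1)$ for $0\le i\le t$.

If $b_t\ge b_0/2$, this follows from \eqref{eq:D0} and monotonicity. Otherwise $t(t-1)>c^2/4$, so $b_i-b_t\gtrsim c(t-i)$ for $0\le i\le t$. As $b_t\ge c$, it follows that
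\begin{equation}\label{eq:sums}
\sum_{i=0}^tb_i^{-q}\lesssim b_t^{1-q}/c\qquad\text{for }q\in\{2,5/2\}.
\end{equation}

Define $X_i=c_i^2(y_{i-1}^2-y_i^2)$. By \eqref{eq:W} and $c_i^2+c_{i+1}^2=2(\beta_i+\ell^2)$,
\[
X_i-X_{i+1}=2(W_i^2-\beta_iy_i^2).
\]
For $i\le t$, the AM--GM inequality gives
\[
D_i=\tfrac12c_i\bigl[(c_i-\ell)(y_i+y_{i-1})^2+(c_i+\ell)(y_i-y_{i-1})^2\bigr]\ge\sqrt{b_i}\,|X_i|/c_i .
\]
Hence $|X_i|\le(\ell+\sqrt{b_i})M$, where $M=\max_{0\le i\le t}\Phi_i$.

For $i<t$, put $\theta_i=i/\beta_i\le2/\Lambda$. Then $b_i=\beta_i(1+\theta_i)$ and $b_{i+1}=\beta_i(1-\theta_i)$. Using \eqref{eq:D} and $iy_i^2\le e_i$,
\[
\Phi_{i+1}-\Phi_i=\frac{\theta_ie_i-2iy_i^2+O(\theta_i^2e_i)}{\sqrt{\beta_i}}=\omega_i(X_i-X_{i+1})+O(\theta_i^2M),\qquad\omega_i=\frac{i}{2\beta_i^{3/2}} .
\]
Here $\omega_0=0$, $\omega_i\lesssim cb_{i+1}^{-3/2}$, and $0\le\omega_i-\omega_{i-1}\lesssim c^2b_i^{-5/2}$. Sum by parts and apply \eqref{eq:sums}. For each $1\le t'\le t$,
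\begin{align*}
\Phi_{t'}-\Phi_0&=\sum_{i=1}^{t'-1}(\omega_i-\omega_{i-1})X_i-\omega_{t'-1}X_{t'}+O\Bigl(M\sum_{i<t'}\theta_i^2\Bigr)\\
&\lesssim M\Bigl(\frac{\ell c}{b_t^{3/2}}+\frac c{b_t}\Bigr)\lesssim\frac M\Lambda .
\end{align*}
The last step uses $F^3\ge\ell c$ and $F^2\ge c$. The implied constants do not depend on $\Lambda$. So for large $\Lambda$ we get $M\le2\Phi_0\lesssim1$. Fix such a $\Lambda$.

\medskip\noindent\textbf{Step 3: crossing the boundary.}
If $t<i\le j$, then $b_t=b_{t+1}+2t\lesssim F^2$, so $D_i\le D_t\lesssim F$. If instead $b_0<\Lambda F^2$, then $D_i\le D_0\lesssim c\lesssim F$ for all $i\ge0$. In every case,
\[
D_i\lesssim\sqrt{(b_i)_+}+F\lesssim\sqrt{(\beta_i)_+}+F .
\]

It remains to bound $W_i$. If $b_i\ge0$, then $W_i^2\le D_i$ by \eqref{eq:D}. Let $i_0\le j$ be the last index with $b_{i_0}\ge0$, and suppose $i_0<j$. Then $b_{i_0}<2i_0\lesssim F^2$, so $W_{i_0}^2\lesssim F$.

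For $i_0<i\le j$ we have $c_i<\ell$. Downward induction from $y_{j+1}=0$ shows that $|y_{i-1}|\ge|y_i|$, because
\[
c_i|y_{i-1}|\ge2\ell|y_i|-c_{i+1}|y_{i+1}|\ge\ell|y_i| .
\]
The two expressions for $D_i$ in \eqref{eq:D} now give $W_i^2=W_{i-1}^2+b_i(y_{i-1}^2-y_i^2)\le W_{i-1}^2$. Hence $W_i^2\lesssim F$ for all $i>i_0$. This proves \eqref{eq:goal}. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{s:lower}

The integrand of \eqref{eq:dual} is $\cos(m\theta)$ times a product distribution. So the marginal of $\psi$ on $j$ bits is given by the same formula with $j$ in place of $n$. By Fact~\ref{fact:hahn}(b), this marginal vanishes for $j<m$. This proves perfect $k$-wise indistinguishability.

For $j\ge m$, the same fact shows that the marginal has $\ell_1$-norm $\pi\sigma^j_mS_j$, where
\[
S_j=\sum_w\sqrt{\pi_j(w)}\,|u^j_m(w)| .
\]
The statistical distance between the $K$-bit marginals is therefore $\lambda_mS_K/S_n$. By \eqref{eq:single} and Fact~\ref{fact:lambda}(a), it suffices to prove $S_K\gtrsim(c_m^K/K)^{1/2}$.

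Work with $j=K$, and put $z=K-2w$ and $R=K(K+1)-m^2\ge c_m^2/2$. We have $zu_m=(c_{m+1}u_{m+1}+c_mu_{m-1})/2$ and $m\ge2$. So Fact~\ref{fact:hahn}(a) gives
\[
\sum_wu_m(w)^2=\frac12,\qquad\sum_wz^2u_m(w)^2=\frac{c_m^2+c_{m+1}^2}8=\frac R4 .
\]
By Markov's inequality, the weights $w$ with $z^2\le3R/4$ contribute at least $1/6$ to the first sum. For these weights, Lemma~\ref{lem:env} applies with $\beta\ge R/4$ and gives $u_m(w)^2\lesssim1/c_m$. Thus $\sum_w|u_m(w)|\gtrsim c_m^{1/2}$. Since $\pi_K(w)\gtrsim1/K$, the bound on $S_K$ follows. \qed

\section{Proofs of Corollaries~\ref{cor:share} and~\ref{cor:weight}}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{cor:share}]
No polynomial of degree $d-1$ approximates $f$ to within $\gamma$. By linear programming duality (see~\cite{BIVW}), there are perfectly $(d-1)$-wise indistinguishable $\mu,\nu$ with $\E_\mu[f]-\E_\nu[f]\ge2\gamma$. Randomly permuting the coordinates makes them symmetric and preserves both properties. If $K<d$, the marginals are equal. If $d=1$, the claimed bound is trivial. Otherwise apply Theorem~\ref{thm:upper} with $m=d$, together with \eqref{eq:series}.
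\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weight}]
Let $p$ be the polynomial, and take $\mu,\nu$ from Corollary~\ref{cor:share}. Then $\E_\mu[p]-\E_\nu[p]\ge2(\gamma-\varepsilon)$. The expectations of any parity of at most $K$ bits differ by $O(e^{-d^2(n-K)/2nK})$. The claim follows by the triangle inequality.
\end{proof}

\appendix
\section{Properties of the Krawtchouk Basis}\label{s:app}

\begin{proof}[Proof of Fact~\ref{fact:U}]
Multiply \eqref{eq:U} by $p_z(a',b')$ and sum over $z$. The left side becomes $2^{-j}(aa'+a'b+ab'-bb')^{2j}$, which is invariant under exchanging $(a,b)$ with $(a',b')$. So $U$ is symmetric. The substitution in \eqref{eq:U} is an involution, so $U^2$ is the identity.

In the basis $(p_\ell)$, the operator $(a\partial_b+b\partial_a)/2$ has matrix $J$. It multiplies $(a+b)^{j+z}(a-b)^{j-z}$ by $z$, so $JU=UZ$. Transposing gives $ZU=UJ$. Replacing $b$ by $-b$ gives the sign rule. Finally, $V=JZ-ZJ$, so $W=JUJ-ZUZ$ is symmetric.
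\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:hahn}]
(a) The two symmetries follow from the sign rule and its transpose. For the inner products, add the identities $\sum_zU(\ell,z)U(\pm\ell',z)=\mathbf 1[\ell=\pm\ell']$. By the sign rule, the terms with $j-z$ odd cancel and the others double.

(b) Use \eqref{eq:U} with $(a,b)=(1,e^{i\theta})$, together with
\[
\sin^2\frac\theta2=-\frac{(1-e^{i\theta})^2}{4e^{i\theta}},\qquad\cos^2\frac\theta2=\frac{(1+e^{i\theta})^2}{4e^{i\theta}},\qquad\pi_j(x)=4^{-j}\,\frac{\binom jx^2\binom{2j}j}{\binom{2j}{2x}} .
\]

(c) By the beta integral, the left side of (b) has mean $\pi_j(x)$ over $\theta$. So $u_0=\sqrt{\pi_j}$. Now induct on $\ell$, using $Ju=(j-2x)u$ and $u_{-1}=u_1$.

(d) Let $b^j_x(\theta)$ denote the left side of (b). Marginals of independent bits are independent, so $b^K_w=\sum_xH(x,w)\,b^n_x$. Comparing Fourier coefficients,
\[
\sum_xH(x,w)\sqrt{\pi_n(x)}\,u^n_\ell(x)=\begin{cases}\lambda_\ell\sqrt{\pi_K(w)}\,u^K_\ell(w)&\text{if }|\ell|\le K,\\0&\text{if }K<|\ell|\le n.\end{cases}
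\]
Multiply by $u^n_\ell(x')$, sum over $\ell$, and use the orthogonality of $U$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:lambda}]
(a) Stirling's estimate $N!\asymp\sqrt{N+1}\,(N/e)^N$ holds for all $N\ge0$. It gives $(\sigma_m^j)^2\asymp e^{-2jI(m/j)}\,j/c_m^j$, which proves the first relation. The inequality follows from $(c_m^j/j)^2\asymp1-(m-1)/j$. For the last assertion, note that $(c_m^K/K)^2\asymp1-m^2/(K+1)^2$ and $(c^n_m/n)^2\asymp1-m^2/n^2$, and that
\[
\ln\frac{1-m^2/n^2}{1-m^2/(K+1)^2}=\int_{K+1}^n\frac{2m^2\,dy}{y(y^2-m^2)}\le2\eta .
\]

(b) Let $q_j=\bigl(\frac{j^2-\ell^2}{j^2-m^2}\bigr)^{1/2}$ and $\eta_j=\frac m{j^2-m^2}$. Since $\ln(j^2-\ell^2)$ is concave in $\ell$, we have $q_j\le e^{-\eta_j(\ell-m)}$. Multiplying over $K<j\le n$ gives the first bound. For $\ell<m$ the second bound follows from the first. For $\ell\ge m$ we have $q_{n-1}\le q_n$, so
\[
\frac{\lambda_\ell}{\lambda_m}\cdot\frac{A^2}{n^2-\ell^2}=q_n^{-2}\prod_{j=K+1}^nq_j\le\prod_{j=K+1}^{n-2}q_j .
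\]
The two omitted indices each satisfy $\eta_j(\ell-m)\le1/2$, which gives the second bound.

(c) From $c^j_{\ell+1}\sigma^j_{\ell+1}=(j-\ell)\sigma^j_\ell$ and $c^j_\ell\sigma^j_{\ell-1}=(j+\ell)\sigma^j_\ell$ we obtain
\[
c^K_{\ell+1}\lambda_{\ell+1}=\frac{K-\ell}{n-\ell}\,c^n_{\ell+1}\lambda_\ell,\qquad c^K_\ell\lambda_{\ell-1}=\frac{K+\ell}{n+\ell}\,c^n_\ell\lambda_\ell .
\]
The two fractions are $\kappa_\ell-\kappa'_\ell$ and $\kappa_\ell+\kappa'_\ell$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:carlson}]
Let $\hat g=Ug$. Then $\|\hat g\|_2=\|g\|_2$ and $\|(Z-y)\hat g\|_2=\|(J-y)g\|_2$. Write $z_w=j-2w$. By Cauchy--Schwarz, it suffices to prove
\[
\sum_w\frac{\pi_j(w)}{1+(z_w-y)^2/h^2}\lesssim\frac h{\sqrt{j(j-|y|+h)}} .
\]
Recall that $\pi_j(w)\asymp(j(j-|z_w|+1))^{-1/2}$. For $h'\ge h$, consider the $O(h')$ points with $|z_w-y|\le h'$. If $h'\le(j-|y|)/2$, each has mass $O((j(j-|y|))^{-1/2})$. Otherwise they all satisfy $j-|z_w|\le3h'$, and their total mass is $O(\sqrt{h'/j})$. In both cases the total is $O\bigl(h'/\sqrt{j(j-|y|+h)}\bigr)$. Summing over $h'=2^ih$ with weights $4^{-i}$ completes the proof.
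\end{proof}

\end{document}
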